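\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{ques}{Question}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hull}{\mathcal{X}}

\begin{document}

\title{Ascending chains of quasiconvex subgroups of hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct a torsion-free hyperbolic group containing an infinite
strictly ascending chain of $3$-generated quasiconvex subgroups. Thus
the chain condition of Takahasi and Higman does not extend to
quasiconvex subgroups of hyperbolic groups. The number three is
optimal. We also identify the
obstruction: in a torsion-free hyperbolic group, an ascending chain
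of quasiconvex subgroups of bounded rank stabilizes if and only if
the heights of its terms are bounded.
\end{abstract}

\maketitle

\section{Introduction}

This paper studies ascending chains of
quasiconvex subgroups. A subgroup of a convergence group is
dynamically quasiconvex, in the sense of Bowditch \cite{Bow}, if only
finitely many translates of its limit set are large. In a hyperbolic
group this is the same as being quasiconvex. Yang \cite{Yang} showed
that counting the translates which pass near two given points is
enough to control intersections, commensurators and conjugates of
such subgroups. We apply this count in the last step of the proof of
Theorem \ref{thm:chain}.

The \textit{rank} of a group is the least size of a generating set. A
chain $H_1\le H_2\le\cdots$ has \textit{bounded rank} if the ranks of
its terms are bounded, and it \textit{stabilizes} if it is eventually
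constant. By a classical theorem of Takahasi \cite{Tak} and Higman
\cite{Hig}, every ascending chain of bounded rank in a free group
stabilizes. Shusterman \cite{Shu} extended this to limit groups. In
hyperbolic groups the statement is false. Indeed, there are
hyperbolic ascending HNN extensions $\langle F,t\rangle$ of finitely
generated free groups with $tFt^{-1}\subsetneq F$, see \cite{Kap},
and the subgroups $t^{-n}Ft^n$ form an infinite chain. Ray \cite{Ray}
recently found such a pair $F,t$ in a convex cocompact group of
isometries of a real hyperbolic space.

No chain of this form consists of quasiconvex subgroups, because a
quasiconvex subgroup is never conjugate to a proper subgroup of
itself. This is due to Mihalik--Towle \cite{MT}, and Yang
\cite[Theorem 1.4]{Yang} deduced it from dynamical quasiconvexity.
One is led to the following problem.

\begin{ques}
Does every ascending chain of quasiconvex subgroups of bounded rank
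in a hyperbolic group stabilize?
\end{ques}

Kohav--Lazarovich \cite{KL} proved that the answer is positive for
chains of \textit{free} quasiconvex subgroups. Bering, Heikamp,
Kohav, Lazarovich and Munro \cite{BHKLM} obtained a positive answer
for chains of \textit{locally quasiconvex} subgroups, and proved the
chain condition for all subgroups of bounded rank in $3$-manifold
groups. See also Lazarovich--Munro \cite{LM} for intersections of
locally quasiconvex subgroups. To our knowledge, the question has
remained open in general. Our main result answers it negatively.

\begin{thm}\label{thm:chain}
There is a torsion-free hyperbolic group $G$ containing an infinite
chain
$$H_1<H_2<H_3<\cdots$$
of $3$-generated quasiconvex subgroups, each of infinite index in the
next.
\end{thm}

\begin{rem}
The group $G$ has a finite $C'(1/12)$ presentation. It is therefore
virtually special, by Wise \cite{Wise} and Agol \cite{Agol}. So the
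chain condition is not rescued by linearity, or by separability of
quasiconvex subgroups.
\end{rem}

The rank in Theorem \ref{thm:chain} cannot be lowered. This follows
by combining known results.

\begin{prop}\label{prop:ranktwo}
In a torsion-free hyperbolic group, every ascending chain of
$2$-generated quasiconvex subgroups stabilizes.
\end{prop}

Our second theorem says exactly which chains stabilize. Dynamical
quasiconvexity of $H$ implies that an element of infinite order fixes
only finitely many points of $G/H$. It turns out that this small part
of the definition, imposed on the union of the chain, is sufficient.
The height of a subgroup is recalled in Section 2.

\begin{thm}\label{thm:criterion}
Let $G$ be a torsion-free hyperbolic group. Let $H_1\le H_2\le\cdots$
be a chain of quasiconvex subgroups of bounded rank, with union $H$.
The following are equivalent.
\begin{enumerate}
\item The chain stabilizes.
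\item The heights of the subgroups $H_n$ in $G$ are bounded.
\item Each nontrivial element of $G$ fixes only finitely many points
of $G/H$.
\end{enumerate}
\end{thm}

Since malnormal subgroups have height at most one, we obtain a new
class of subgroups for which the chain condition holds.

\begin{cor}
In a torsion-free hyperbolic group, every ascending chain of
malnormal quasiconvex subgroups of bounded rank stabilizes.
\end{cor}

The proof of Theorem \ref{thm:criterion} feeds condition (3)
into the Nielsen method of Kapovich--Weidmann \cite{KW}. For Theorem
\ref{thm:chain} we arrange that condition (3) fails. The $n$-th
subgroup is a conjugate of $\langle a,b,p_n\rangle$, where $a,b$ are
two fixed letters. It contains a finite index subgroup of a group
given by the Rips construction \cite{Rips}. The coset graph of that
subgroup carries an encoded copy of the coset graph used at stage
$n-1$, and a further letter $s$ decodes it. The decoding repeats $n$
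times and then stops, which is what makes the subgroup quasiconvex.
To store an arbitrary finite graph in the single element $p_n$, we
use fiber products as in Mihailova \cite{Mih}, together with the
presentations of symmetric groups with boundedly many relators found
in \cite{GKKL} and \cite{BCLO}.

Section 2 collects the consequences of dynamical quasiconvexity that
we need, and proves Proposition \ref{prop:ranktwo}. Theorem
\ref{thm:criterion} is proved in Section 3. In Section 4 we construct
a finitely presented group with a suitable sequence of finite index
subgroups. The last section builds $G$ from these data and proves
Theorem \ref{thm:chain}. It does not depend on Section 3.

\section{Preliminary results}

In this section and the next, $G$ is a torsion-free hyperbolic group
with a fixed finite generating set. We write $d$ for the metric on
its Cayley graph and $|g|=d(1,g)$. All our statements are obvious for
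cyclic groups, so we assume that $G$ is not cyclic.

The group $G$ acts on $\partial G$ as a convergence group, and each
$g\ne1$ has exactly two fixed points $g^+,g^-$. The limit set
$\Lambda(H)$ of a subgroup $H$ contains $h^\pm$ for every nontrivial
$h\in H$. It satisfies $\Lambda(tHt^{-1})=t\Lambda(H)$, and does not
change on passing to a subgroup of finite index.

\begin{defn}\label{def:DQC}
A subgroup $H$ is \textit{dynamically quasiconvex} if, for any two
disjoint closed sets $Z_1,Z_2\subset\partial G$, there are only
finitely many cosets $tH$ such that $t\Lambda(H)$ meets both $Z_1$
and $Z_2$.
\end{defn}

\begin{thm}\cite{Bow}\label{thm:Bow}
A subgroup of a hyperbolic group is quasiconvex if and only if it is
dynamically quasiconvex.
\end{thm}

For $g\in G$ and $H\le G$, put
$$\Fix_H(g)=\{tH\in G/H: gtH=tH\}=\{tH\in G/H: t^{-1}gt\in H\}.$$
The next two lemmas are instances of the counting argument of
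\cite[Lemmas 2.6 and 4.1]{Yang}.

\begin{lem}\label{lem:fix}
If $H$ is quasiconvex and $g\ne1$, then $\Fix_H(g)$ is finite.
\end{lem}
\begin{proof}
If $tH\in\Fix_H(g)$, then $g\in tHt^{-1}$, so $t\Lambda(H)$ contains
$g^+$ and $g^-$. Apply Definition \ref{def:DQC} with $Z_1=\{g^+\}$
and $Z_2=\{g^-\}$.
\end{proof}

\begin{lem}\label{lem:index}
Let $H_1\le H_2\le\cdots$ be a chain of nontrivial quasiconvex
subgroups which does not stabilize. Then for each $n$ there is $m>n$
such that $H_n$ has infinite index in $H_m$.
\end{lem}
\begin{proof}
Suppose that $H_n$ has finite index in every later term. Then all
these terms have the same limit set, so their union $H$ preserves
$\Lambda(H_n)$. Choose distinct points $\xi,\eta\in\Lambda(H_n)$. For
each $t\in H$, the set $t\Lambda(H_n)$ contains $\xi$ and $\eta$. By
dynamical quasiconvexity, $H/H_n$ is finite. Hence the chain
stabilizes, a contradiction.
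\end{proof}

The \textit{height} of $H$ is the supremum of the integers $n$ for
which there are distinct cosets $t_1H,\dots,t_nH$ with $\bigcap_i
t_iHt_i^{-1}$ infinite. As $G$ is torsion-free, it is equal to
$\sup_{g\ne1}|\Fix_H(g)|$. Quasiconvex subgroups have finite height,
by Gitik--Mitra--Rips--Sageev \cite{GMRS}.

\begin{lem}\label{lem:height}
If $H$ is the union of an ascending chain of subgroups $H_n$ of
height at most $h$, then $H$ has height at most $h$.
\end{lem}
\begin{proof}
Let $t_1H,\dots,t_mH$ be distinct cosets fixed by some $g\ne1$. For
large $n$, all the elements $t_i^{-1}gt_i$ lie in $H_n$. The cosets
$t_iH_n$ are then distinct and fixed by $g$, so $m\le h$.
\end{proof}

We close the section with chains of rank two. The proof rests on
three results.

\begin{thm}\label{thm:known}
Let $G$ be a torsion-free hyperbolic group.
\begin{enumerate}
\item \textup{\cite{MT}, \cite[Theorem 1.4]{Yang}} If $H$ is
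quasiconvex and $tHt^{-1}\subset H$, then $tHt^{-1}=H$.
\item \textup{\cite{Del}} There are only finitely many conjugacy
classes of non-free $2$-generated subgroups of $G$.
\item \textup{\cite{KL}} There is no infinite strictly ascending
chain of free quasiconvex subgroups of constant rank in $G$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Proposition \ref{prop:ranktwo}]
Suppose there is an infinite strictly ascending chain of
$2$-generated quasiconvex subgroups. By (3), only finitely many terms
are free. By (2), two different terms are conjugate. The larger one
is then conjugate to a proper subgroup of itself, contrary to (1).
\end{proof}

\section{Stabilization of ascending chains}

We first recall the Nielsen method of Kapovich--Weidmann \cite{KW}.
Suppose that the Cayley graph of $G$ is $\delta$-hyperbolic, with
$\delta\ge1$. To each nontrivial subgroup $U$ they attach a nonempty
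subset $\Hull(U)$ of the Cayley graph. It is a weak convex hull of
$\Lambda(U)$ together with the points moved at most $100\delta$ by
some nontrivial element of $U$.

We need two properties of these sets. The first is that
$\Hull(gUg^{-1})=g\Hull(U)$. The second is that $\Hull(U)$ lies in a
bounded neighborhood of $U$ when $U$ is quasiconvex. To see this,
note that $G$ has only finitely many nontrivial elements of a given
length, and all of them are loxodromic. So a point moved at most
$100\delta$ by a nontrivial $u\in U$ is uniformly close to a geodesic
from $u^-$ to $u^+$, and hence to $U$.

\begin{thm}\cite[Theorem 2.4]{KW}\label{thm:KW}
For every $\kappa\ge1$ there is a constant $L$ with the following
property. Let $U\le G$ be generated by nontrivial subgroups
$G_1,\dots,G_m$ and elements $x_1,\dots,x_k$, where $m+k\le\kappa$.
Then either
$$U=G_1*\cdots*G_m*F(x_1,\dots,x_k),$$
or $U$ is generated by subgroups $G_1',\dots,G_m'$ and elements
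$x_1',\dots,x_k'$ such that each $G_i'$ is conjugate to $G_i$ in $U$,
and one of the following holds.
\begin{enumerate}
\item[(i)] $d(\Hull(G_i'),\Hull(G_j'))\le L$ for some $i<j$.
\item[(ii)] $d(\Hull(G_i'),x_j'\Hull(G_i'))\le L$ for some $i,j$.
\item[(iii)] Some $x_j'$ moves a point of the Cayley graph by at most
$L$.
\end{enumerate}
\end{thm}

In case (iii), the element $x_j'$ is conjugate in $G$ to a short
element. Finiteness of the sets of fixed cosets lets us replace this
by a conjugacy inside the union of the chain.

\begin{prop}\label{prop:freefactor}
Let $H_1\le H_2\le\cdots$ be nontrivial quasiconvex subgroups of rank
at most $r$, with union $H$. Suppose that $\Fix_H(g)$ is finite for
every $g\ne1$. Then $H_n$ is a free factor of $H_{n+1}$ for all large
$n$.
\end{prop}

\begin{proof}
Let $V$ be a term of the chain. A \textit{$V$-system} is a tuple
$$(g_1Vg_1^{-1},\dots,g_mVg_m^{-1};\,x_1,\dots,x_k),$$
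where $m\ge1$, $k\ge0$, $g_1=1$, and all $g_i$ and $x_j$ lie in $H$.
Its \textit{complexity} is $m+2k$. Call an integer $\kappa$
\textit{admissible} for $V$ if every finite subset of $H$ lies in a
subgroup generated by a $V$-system of complexity at most $\kappa$.

The integer $1+2r$ is admissible for $H_1$. An integer admissible for
one term is admissible for all later terms. Let $\kappa$ be the least
integer which is admissible for some term, say for $H_{n_0}$. Fix
$n\ge n_0$ and put $V=H_n$. We shall show that $V$ is a free factor
of $H_{n+1}$.

Let $L$ be the constant of Theorem \ref{thm:KW} for $\kappa$, and
choose $e$ such that $\Hull(V)$ lies in the $e$-neighborhood of $V$.
Choose a term $V^+\ge V$ of the chain which contains
\begin{enumerate}
\item[(a)] all $h\in H$ with $|h|\le L+2e+1$;
\item[(b)] the element $t^{-1}gt$, for each $g\ne1$ with $|g|\le L+1$
and one representative $t$ of each coset in $\Fix_H(g)$.
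\end{enumerate}
This is possible because the elements listed form a finite subset of
$H$.

Since $\kappa-1$ is not admissible for $V^+$, there is a finite set
$\Phi\subset H$ which lies in no subgroup generated by a $V^+$-system
of complexity less than $\kappa$. Enlarge $\Phi$ so that it contains
generators of $H_{n+1}$. Let $U\supset\Phi$ be generated by a
$V$-system of complexity at most $\kappa$, and apply Theorem
\ref{thm:KW} to this system.

Suppose that the second alternative holds. After conjugating the new
tuple by an element of $U$, we obtain a $V$-system
$(g_iVg_i^{-1};x_j)$ which generates $U$, has complexity at most
$\kappa$, and satisfies one of (i)--(iii). Replace $V$ by $V^+$ in
this system. In each case we can lower the complexity, and still
generate a subgroup containing $U$.

In case (i), there are $v,v'\in V$ with $d(g_iv,g_jv')\le L+2e+1$.
The element $v^{-1}g_i^{-1}g_jv'$ lies in $H$, hence in $V^+$ by (a).
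So $g_iV^+g_i^{-1}=g_jV^+g_j^{-1}$, and we delete the $j$-th
subgroup.

In case (ii), the same argument gives $g_i^{-1}x_jg_i\in V^+$, and we
delete $x_j$.

In case (iii), we have $x_j=f^{-1}gf$ for some $f,g\in G$ with
$|g|\le L+1$. If $g=1$, we delete $x_j$. Otherwise $fH\in\Fix_H(g)$,
so $f=th$, where $h\in H$ and $t$ is one of the representatives in
(b). Thus $x_j\in h^{-1}V^+h$. We delete $x_j$ and insert the
subgroup $h^{-1}V^+h$. This lowers the complexity by one.

Each case contradicts the choice of $\Phi$. Hence the first
alternative holds, and $V$ is a free factor of $U$. Since $V\le
H_{n+1}\le U$, the Kurosh subgroup theorem shows that $V$ is a free
factor of $H_{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Since quasiconvex subgroups have finite height, (1) implies (2). By
Lemma \ref{lem:height}, (2) implies (3). Assume (3). We may suppose
that $H\ne1$ and discard the trivial terms. By Proposition
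\ref{prop:freefactor} and Grushko's theorem, for large $n$ either
$H_n=H_{n+1}$, or the rank of $H_{n+1}$ exceeds that of $H_n$. The
ranks are bounded, so (1) holds.
\end{proof}

\section{Finite index subgroups of bounded rank}

This section involves no hyperbolicity. We construct a finitely
presented group in which every finite index subgroup of the free
group $F=F(x,y)$ can be recorded by a single element. We use the
following theorem of Guralnick--Kantor--Kassabov--Lubotzky. Only the
existence of a uniform bound on the number of relators matters; see
also \cite{BCLO}.

\begin{thm}\cite{GKKL}\label{thm:GKKL}
Every finite symmetric group of degree at least $5$ has a
presentation with three generators and seven relators.
\end{thm}

\begin{cor}\label{cor:relators}
Let $\pi$ be an epimorphism from a group generated by
$\sigma_1,\dots,\sigma_8$ onto a finite symmetric group of degree at
least $5$. Then $\ker\pi$ is the normal closure of $15$ elements.
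\end{cor}
\begin{proof}
Take a presentation as in Theorem \ref{thm:GKKL}, and let
$u=(u_1,u_2,u_3)$ be preimages of its generators. Write
$\pi(\sigma_i)=w_i(\pi(u))$ for words $w_i$. Take the seven relators
evaluated at $u$, and the eight elements $\sigma_i^{-1}w_i(u)$. They
lie in $\ker\pi$. The quotient by their normal closure is generated
by $u$, which satisfies the relators of the symmetric group. So that
normal closure is all of $\ker\pi$.
\end{proof}

\begin{prop}\label{prop:record}
There are a finitely presented group $Q$, a finitely generated
subgroup $S_*\le Q$ and a homomorphism $\iota:F\to Q$ with the
following property. For every finite index subgroup $A\le F$ there is
$p\in Q$ such that $S=\langle S_*,p\rangle$ has finite index in $Q$
and $\iota^{-1}(S)=A$.
\end{prop}

\begin{proof}
Let $E_0=\langle\sigma_1,\dots,\sigma_8\mid
\sigma_1^2,\dots,\sigma_8^2\rangle$, and put
$\gamma=[\sigma_5,\sigma_6]$. Let $w\mapsto\bar w$ be the
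homomorphism $F\to E_0$ with $\bar x=\sigma_1\sigma_2$ and $\bar
y=\sigma_3\sigma_4$. Let
$$E=E_0^{15}\rtimes\mathbb Z/15,$$
where $\mathbb Z/15$ permutes the factors cyclically, and identify
$E_0$ with the first factor. We set
$$Q=E\times E,\qquad S_*=\{(e,e):e\in E\},\qquad
\iota(w)=(\bar w,\gamma\bar w\gamma^{-1}).$$

Now let $A\le F$ have finite index. The group $F$ acts on the right
on $Y=(A\backslash F)\times\{1,\dots,5\}$ through the first
coordinate. Write $\omega_i=(A,i)$. Every permutation of a finite set
is a product of two permutations of order at most two. Hence there is
a homomorphism $\pi:E_0\to\Sym(Y)$ such that
\begin{itemize}
\item $\pi(\bar w)$ is the given action of $w$, for all $w\in F$;
\item $\pi(\sigma_5)=(\omega_1\,\omega_2)$ and
$\pi(\sigma_6)=(\omega_2\,\omega_3)$;
\item $\pi(\sigma_7\sigma_8)$ is a cycle through all points of $Y$
which sends $\omega_1$ to $\omega_2$.
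\end{itemize}
The last two conditions make $\pi$ surjective. By Corollary
\ref{cor:relators}, its kernel $R$ is the normal closure of some
elements $\rho_1,\dots,\rho_{15}$.

Put $\rho=(\rho_1,\dots,\rho_{15})\in E_0^{15}$, and let $M$ be the
normal closure of $\rho$ in $E$. Let $R'$ be the normal closure in
$E_0$ of all commutators $[\rho_i,e]$ with $e\in E_0$. Then $R'\le
R$, and $R/R'$ is central in $E_0/R'$. We claim that
\begin{equation}\label{eq:sandwich}
(R')^{15}\le M\le R^{15}.
\end{equation}
The second inclusion holds because $R^{15}$ is normal in $E$ and
contains $\rho$. For the first, take the commutator of $\rho$ with an
element $e$ of the $i$-th factor. This is the element $[\rho_i,e]$ of
the $i$-th factor, and it lies in $M$. Conjugation by $\mathbb Z/15$
moves it to any other factor. This proves \eqref{eq:sandwich}.

The center of $E_0/R'$ has finite index, so by Schur's theorem the
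commutator subgroup of $E_0/R'$ is finite. Its abelianization is
finite too. Thus $E_0/R'$ is finite, and $M$ has finite index in $E$.

Let $p=(\rho,1)$. The conjugates of $p$ by $S_*$ generate $M\times1$,
so
$$S=\langle S_*,p\rangle=\{(e,e')\in E\times E: eM=e'M\}.$$
This subgroup has finite index in $Q$. Moreover, $\iota(w)\in S$ if
and only if $\bar w$ and $\gamma$ commute modulo $M$.

The permutation $\pi(\gamma)$ is a $3$-cycle with support
$\{\omega_1,\omega_2,\omega_3\}$. If $w\notin A$, then $\pi(\bar w)$
does not preserve this support. So $\bar w$ and $\gamma$ do not
commute modulo $R$, and $\iota(w)\notin S$ by \eqref{eq:sandwich}.

If $w\in A$, then $\pi(\bar w)$ fixes $\omega_1,\omega_2,\omega_3$,
so it commutes with $\pi(\sigma_5)$ and $\pi(\sigma_6)$. In $E_0/R'$,
conjugation by $\bar w$ therefore multiplies each of
$\sigma_5,\sigma_6$ by a central element, and hence fixes their
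commutator $\gamma$. By \eqref{eq:sandwich}, $\iota(w)\in S$.
\end{proof}

We now apply the proposition repeatedly, so that each subgroup
records the preceding one.

\begin{cor}\label{cor:tower}
There are a finite presentation $Q=\langle D\mid\mathcal Q\rangle$, a
subset $D_*\subset D$, a letter $c\in D$, an endomorphism $\theta$ of
the free group $F(D)$, and finite index subgroups $S_0,S_1,S_2,\dots$
of $Q$ such that the following hold.
\begin{enumerate}
\item Each $S_n$ is generated by $D_*$ and one further element.
\item We have $c\in S_n$ if and only if $n\ge1$.
\item For $n\ge1$ and $w\in F(D)$, the word $\theta(w)$ represents an
element of $S_n$ if and only if $w$ represents an element of
$S_{n-1}$.
\end{enumerate}
\end{cor}

\begin{proof}
Take $Q,S_*,\iota$ from Proposition \ref{prop:record}. Choose a
generating set $D=\{d_1,\dots,d_m\}$ of $Q$ which contains
$c=\iota(x)$ and a generating set $D_*$ of $S_*$. Choose a finite set
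$\mathcal Q$ of defining relators.

Let $F'$ be the kernel of the map $F\to\mathbb Z/m$ given by
$x\mapsto0$, $y\mapsto1$. It has a free basis $x,f_1,\dots,f_m$,
where $f_i=y^ixy^{-i}$ for $i<m$ and $f_m=y^m$. Let $\theta(d_i)$ be
a reduced word in $D$ representing $\iota(f_i)$. Define
$\varepsilon:F'\to Q$ by $\varepsilon(x)=1$ and
$\varepsilon(f_i)=d_i$.

Let $A_0\le F$ be a finite index subgroup not containing $x$. Given
$A_n$, let $S_n$ be a subgroup provided by Proposition
\ref{prop:record} for $A_n$, and put
$A_{n+1}=\varepsilon^{-1}(S_n)$. This again has finite index in $F$.

Statement (1) is clear. Statement (2) holds because $x\in A_n$
exactly when $n\ge1$. For (3), let $w'\in F'$ be obtained from $w$ by
replacing each $d_i$ by $f_i$. Then $\theta(w)$ represents
$\iota(w')$, and $w$ represents $\varepsilon(w')$. So both conditions
in (3) say that $w'\in A_n$.
\end{proof}

\section{An infinite chain of quasiconvex subgroups}

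We describe our subgroups by labelled graphs. This way of certifying
quasiconvexity in small cancellation groups goes back to
Arzhantseva--Ol'shanskii \cite{AO} and McCammond--Wise \cite{MW}. We
include a proof of the version we use.

Let $G=\langle X\mid\mathcal R\rangle$ be a finite $C'(1/12)$
presentation, and let $\mathcal R^*$ be the set of cyclic
permutations of the relators and their inverses. Then $G$ is
hyperbolic, and it is torsion-free if no relator is a proper power.
By Greendlinger's lemma \cite[Theorem V.4.4]{LS}, every nonempty
reduced word representing $1$ has a subword $z$ which is a prefix of
some $r\in\mathcal R^*$ with $|z|>\frac34|r|$. In this section
$|\cdot|$ denotes the length of a word.

Let $\Gamma$ be an oriented graph with edges labelled by $X$, so that
its paths are labelled by words in $X^{\pm1}$. It is \textit{folded}
if no two edges with the same label have the same initial vertex or
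the same terminal vertex. In a folded graph, a path is determined by
its label and any one of its vertices, together with the position of
that vertex on the path.

\begin{defn}
A folded graph $\Gamma$ is \textit{saturated} if the following holds.
Whenever a prefix $z$ of some $r\in\mathcal R^*$ labels a path in
$\Gamma$, and $|z|\ge\frac14|r|$, this path extends to a closed path
labelled by $r$.
\end{defn}

For a vertex $o$, let $H(\Gamma,o)\le G$ be the subgroup of elements
represented by closed paths at $o$.

\begin{lem}\label{lem:convex}
If $\Gamma$ is finite, connected, folded and saturated, then
$H(\Gamma,o)$ is quasiconvex in $G$.
\end{lem}

\begin{proof}
We prove the following by induction on $|u|$. If a geodesic word $u$
is equal in $G$ to the label of a path from $v$ to $v'$, then $u$
itself labels a path from $v$ to $v'$.

Take a shortest path from $v$ to $v'$ whose label $w$ is equal to $u$
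in $G$. Since $\Gamma$ is folded, $w$ is reduced. Since $\Gamma$ is
saturated, $w$ does not contain more than half of any $r\in\mathcal
R^*$. If $u$ is empty, then $w$ is empty by Greendlinger's lemma, and
there is nothing to prove.

Otherwise write $u=u_1x$ with $x\in X^{\pm1}$. We claim that $x^{-1}$
labels a path starting at $v'$. This is clear if $w$ ends with $x$.
If it does not, then $wu^{-1}$ is a nonempty reduced word
representing $1$. So it contains a prefix $z$ of some $r\in\mathcal
R^*$ with $|z|>\frac34|r|$. Neither $w$ nor $u^{-1}$ contains more
than half of $r$. Hence $z=z_1z_2$, where $z_1$ is a suffix of $w$
with $|z_1|>\frac14|r|$, and $z_2$ is a nonempty prefix of $u^{-1}$.
By saturation, $z_2$ labels a path starting at $v'$. This proves the
claim.

Let $v''$ be the endpoint of the path labelled $x^{-1}$ from $v'$.
The word $wx^{-1}$ labels a path from $v$ to $v''$ and is equal to
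$u_1$ in $G$. By induction, $u_1$ labels a path from $v$ to $v''$,
and so $u$ labels a path from $v$ to $v'$.

In particular, every geodesic word representing an element of
$H(\Gamma,o)$ labels a closed path at $o$. Each of its prefixes is
therefore within $\operatorname{diam}\Gamma$ of $H(\Gamma,o)$.
\end{proof}

We now define the group $G$. Fix the data of Corollary
\ref{cor:tower}, taking the words in $\mathcal Q$ to be nonempty and
reduced. Let
$$X=D\sqcup\{k_1,k_2,a,b,s\}.$$
Consider the following finite list of triples of words
$(v,\alpha,\beta)$, in which $d$ ranges over $D$.
\begin{enumerate}
\item[(R1)] $(v,k_1,k_2)$, where $v\in\mathcal Q$, or $v$ is
$dk_jd^{-1}$ or $d^{-1}k_jd$ with $j=1,2$.
\item[(R2)] $(\theta(d)^{-1}sds^{-1},\,k_1,\,k_2)$.
\item[(R3)] $(v,a,b)$, where $v\in D_*\cup\{k_1,k_2\}$.
\item[(R4)] $(sas^{-1},\,aca,\,b)$ and $(sbs^{-1},\,aca,\,b)$.
\end{enumerate}
Enumerate them as $(v_i,\alpha_i,\beta_i)$, $1\le i\le q$. Choose an
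integer $N\ge12(6q+13)$ larger than all $|v_i|$, and set
$$W_i=\prod_{j=iN+1}^{(i+1)N}\alpha_i\beta_i^{\,j},\qquad
r_i=v_iW_i,\qquad G=\langle X\mid r_1,\dots,r_q\rangle.$$
The relators of type (R1) are those of the Rips construction over
$Q$. We call the words $\alpha_i\beta_i^{\,j}$ the \textit{blocks} of
$W_i$, and its subwords $\alpha_i\beta_i^{\,j}\alpha_i$ the
\textit{markers} of $W_i$.

\begin{lem}\label{lem:sc}
Every subword of the cyclic word $r_i$ of length at least $|r_i|/12$
contains a marker of $W_i$. The presentation satisfies $C'(1/12)$,
and $G$ is a torsion-free hyperbolic group.
\end{lem}

\begin{proof}
No $v_i$ begins with $\beta_i^{\pm1}$ or ends with the inverse of the
first letter of $\alpha_i$. So $r_i$ is cyclically reduced. We have
$|r_i|>N^2$, and each block has length at most $(q+2)N$.

A subword of length at least $|r_i|/12$ has length greater than
$(6q+13)N$. Fewer than $N$ of its letters come from $v_i$, and the
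others form at most two intervals of $W_i$. One of these intervals
has length at least $3(q+2)N$. It therefore contains two consecutive
blocks, and hence a marker.

The exponents $j$ in all the blocks of all the $W_i$ are distinct and
greater than $N$, while $|v_i|<N$. So each marker occurs exactly once
in the cyclic words $r_1^{\pm1},\dots,r_q^{\pm1}$. Consequently a
piece contains neither a marker nor the inverse of one, and no
relator is a proper power. The lemma follows.
\end{proof}

Let $K=\langle k_1,k_2\rangle\le G$. The relators of types (R1) and
(R3) give two facts which we use below.
\begin{enumerate}
\item[(F1)] The letters of $D$ normalize $K$, and a word in $D$ which
is trivial in $Q$ represents an element of $K$.
\item[(F2)] Both $K$ and $D_*$ are contained in $\langle a,b\rangle$.
\end{enumerate}

Next we build the graphs. Let $\Omega_n=S_n\backslash Q$, a finite
set on which $F(D)$ acts on the right, and let $o_n\in\Omega_n$ be
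the coset $S_n$. The \textit{$n$-th level} is the graph $L_n$ with
vertex set $\Omega_n$ and the following edges:
\begin{itemize}
\item an edge labelled $d$ from $\omega$ to $\omega d$, for all
$\omega\in\Omega_n$ and $d\in D$;
\item loops labelled $k_1$ and $k_2$ at every vertex;
\item loops labelled $a$ and $b$ at $o_n$ only.
\end{itemize}

By Corollary \ref{cor:tower}(3), for $n\ge1$ the formula
$$\varphi_n(o_{n-1}w)=o_n\theta(w),\qquad w\in F(D),$$
defines an injection $\varphi_n:\Omega_{n-1}\to\Omega_n$. Let
$\Omega_n^\circ$ be the complement of its image, and put
$\Omega_0^\circ=\Omega_0$. Each $\Omega_n^\circ$ is invariant under
$\theta(F(D))$. Let $L_n'$ be the graph with a vertex $\omega'$ for
each $\omega\in\Omega_n^\circ$, and an edge labelled $d$ from
$\omega'$ to $(\omega\theta(d))'$ for each $d\in D$. For
$\omega\in\Omega_n$ define
$$\mu(\omega)=\begin{cases}
\omega'&\text{if }\omega\in\Omega_n^\circ,\\
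\varphi_n^{-1}(\omega)&\text{otherwise.}
\end{cases}$$
Then $\mu$ maps $\Omega_n$ bijectively onto the vertex set of
$L_{n-1}\sqcup L_n'$, where $L_{-1}$ is empty. We have
$\mu(o_n)=o_{n-1}$ for $n\ge1$. By construction,
\begin{equation}\label{eq:edge}
\text{the edge labelled $d$ which starts at $\mu(\omega)$ ends at
$\mu(\omega\theta(d))$.}
\end{equation}

Let $\Gamma_n$ be the disjoint union of the graphs $L_l$ and $L_l'$
for $0\le l\le n$, together with an edge labelled $s$ from $\omega$
to $\mu(\omega)$ for every $\omega\in\Omega_l$, $0\le l\le n$. This
graph is finite, connected and folded, and
$\Gamma_n\subset\Gamma_{n+1}$.

\begin{lem}\label{lem:saturated}
The graph $\Gamma_n$ is saturated.
\end{lem}

\begin{proof}
Consider a path in $\Gamma_n$ labelled by a subword of the cyclic
word $r_i$ of length at least $|r_i|/4$. The case of $r_i^{-1}$
follows by reversing the path. By Lemma \ref{lem:sc}, the label
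contains a marker $\alpha_i\beta_i^{\,j}\alpha_i$. All edges labelled
$\beta_i$ are loops, so $\beta_i^{\,j}$ is read at a single vertex
$\omega$, and $\omega\in\Omega_l$ for some $l\le n$.

It suffices to show that each letter of $W_i$ labels a loop at
$\omega$, and that $v_i$ labels a closed path at $\omega$. For then
$r_i$ labels a closed path which is at $\omega$ when the marker is
read. As $\Gamma_n$ is folded, this closed path extends the given
one.

For types (R1) and (R2), the letters $k_1,k_2$ label loops at
$\omega$. In type (R1), the word $v_i$ labels a closed path because
$Q$ acts on $\Omega_l$ and every vertex of $L_l$ has loops labelled
$k_1,k_2$. In type (R2), the path labelled $\theta(d)^{-1}s$ leads
from $\omega$ to $\mu(\omega\theta(d)^{-1})$. By \eqref{eq:edge}, the
letter $d$ then leads to $\mu(\omega)$, and $s^{-1}$ leads back to
$\omega$.

For types (R3) and (R4) we have $\beta_i=b$, so $\omega=o_l$. In type
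(R3), the letter $v_i$ labels a loop at $o_l$, since $D_*\subset
S_l$.

In type (R4), the word $aca$ is read starting at $o_l$. The only
vertex of $L_l$ with an edge labelled $a$ is $o_l$, so $c$ labels a
loop at $o_l$. This means that $c\in S_l$, and hence $l\ge1$ by
Corollary \ref{cor:tower}(2). Thus $\mu(o_l)=o_{l-1}$ carries loops
labelled $a$ and $b$, and $v_i$ labels a closed path at $o_l$.
\end{proof}

It remains to bound the rank. By Corollary \ref{cor:tower}(1), there
is a word $p_n$ in $D$ such that $D_*$ and $p_n$ generate $S_n$ in
$Q$.

\begin{prop}\label{prop:rank}
For every $n\ge0$ we have $H(\Gamma_n,o_n)=\langle a,b,p_n\rangle$.
\end{prop}

\begin{proof}
Call two paths \textit{equivalent} if they have the same endpoints
and their labels are equal in $G$. We first show, by induction on
$n$, that every path in $\Gamma_n$ with both endpoints in $L_n$ is
equivalent to a path in $L_n$.

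It is enough to treat a path which leaves $L_n$ along an edge
labelled $s$, follows a path $P$ outside $L_n$, and returns along an
edge labelled $s$ traversed backwards. Either $P$ lies in $L_n'$, or
$n\ge1$ and $P$ is a path in $\Gamma_{n-1}$ with both endpoints in
$L_{n-1}$.

In the second case we may assume by induction that $P$ lies in
$L_{n-1}$. Consider a loop labelled $k_j$ at a vertex $o_{n-1}w$,
where $w\in F(D)$. By (F1) and (F2), the element $wk_jw^{-1}$ is
represented by a word $V$ in $a,b$. So the loop is equivalent to the
path in $L_{n-1}$ labelled $w^{-1}Vw$. In both cases, therefore, we
may assume that $P$ consists of edges labelled by $D$ and of loops
labelled $a$ or $b$ at $o_{n-1}$.

Every vertex of $P$ is the end of an edge labelled $s$ coming from
$L_n$. By inserting backtracks along these edges, we reduce to the
case where $P$ is a single edge. Reversing it if necessary, we may
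assume that it is positively oriented.

A path labelled $sds^{-1}$ from $\omega\in\Omega_n$ ends at
$\omega\theta(d)$, by \eqref{eq:edge}. By the relator $r_i$ of type
(R2) for $d$, it is equivalent to the path in $L_n$ labelled
$\theta(d)W_i^{-1}$. A path labelled $sas^{-1}$ or $sbs^{-1}$ is
closed at $o_n$, and occurs only when $n\ge1$. Then $a,b,c$ all label
loops at $o_n$. So by a relator $r_i$ of type (R4), the path is
equivalent to the closed path in $L_n$ labelled $W_i^{-1}$. This
completes the induction.

We conclude that $H(\Gamma_n,o_n)=H(L_n,o_n)$. This subgroup contains
$a$, $b$ and $p_n$. Conversely, a closed path at $o_n$ in $L_n$ is a
product of loops labelled $a^{\pm1},b^{\pm1}$ and of closed paths at
$o_n$ labelled by words in $D\cup\{k_1,k_2\}$. Let $w$ be such a
word. Deleting its letters $k_j^{\pm1}$ gives a word which represents
an element of $S_n$. The latter is equal in $Q$ to a word $w_1$ in
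$D_*$ and $p_n$. By (F1), we have $w\in Kw_1$ in $G$. By (F2), it
follows that $w\in\langle a,b,p_n\rangle$.
\end{proof}

Dynamical quasiconvexity now shows that the graphs $\Gamma_n$ give an
infinite chain.

\begin{proof}[Proof of Theorem \ref{thm:chain}]
By Lemma \ref{lem:sc}, $G$ is torsion-free and hyperbolic. Put
$H_n=H(\Gamma_n,o_0)$. Since $\Gamma_n\subset\Gamma_{n+1}$, these
subgroups form an ascending chain. They are quasiconvex by Lemmas
\ref{lem:convex} and \ref{lem:saturated}. The word $s^{-n}$ labels a
path from $o_0$ to $o_n$, so Proposition \ref{prop:rank} gives
$$H_n=s^{-n}\langle a,b,p_n\rangle s^n.$$
In particular, $H_n$ is $3$-generated.

The exponent sum of $s$ is zero in every relator, so it defines a
homomorphism $\chi:G\to\mathbb Z$. This vanishes on each $H_n$, and
hence on their union $H$. Therefore the cosets $s^nH$, $n\ge0$, are
distinct. All of them are fixed by $a$, since $s^{-n}as^n\in H_n$.
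Also $a\ne1$, by Greendlinger's lemma. By Lemma \ref{lem:fix}, the
subgroup $H$ is not quasiconvex. So the chain does not stabilize.

By Lemma \ref{lem:index}, we can pass to a subsequence in which each
term has infinite index in the next.
\end{proof}

\begin{rem}
Before passing to a subsequence, the element $a$ fixes the $n+1$
distinct cosets $H_n,sH_n,\dots,s^nH_n$. So $H_n$ has height at least
$n+1$, in agreement with Theorem \ref{thm:criterion}. The union $H$
is not finitely generated, although each of its finite subsets lies
in a $3$-generated subgroup of $H$ which is quasiconvex in $G$.
\end{rem}

\end{document}
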